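\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}


\begin{document}

\title{A short proof of the Bargmann type estimate for general Schr\"{o}dinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molchanov and Vainberg estimated the number of non-positive eigenvalues of a general Schr\"{o}dinger operator through the heat kernel of a Markov process with partial annihilation. Their proof rests on Lieb's form of the Cwikel-Lieb-Rozenblum (CLR) estimate. We prove their theorem, with the same constants, without quoting any eigenvalue estimate. The required CLR estimate follows from the Cauchy-Schwarz and Bessel inequalities and the formula for the derivative of a determinant. Its proof uses neither path integrals nor the Trotter formula, and the heat kernel need not be positive. The other statements of the theorem take a few lines each.
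\end{abstract}

\section{Introduction}

Let $N_0(V)$ count the non-positive spectrum of the operator
$$
H=H_0-V(x),\quad V\geq 0,
$$
in $L^2(X,\mu)$. Here $X$ is a complete $\sigma$-compact metric space, $\mu$ is a $\sigma$-finite Borel measure, and $H_0\geq 0$ is self-adjoint. More precisely, we put $h_0[u]=\|H_0^{1/2}u\|^2$ and define $N_0(V)$ as the supremum of the dimensions of the subspaces of $D(H_0^{1/2})$ on which $h_0[u]\leq\int V|u|^2d\mu$. If $H$ is given by its quadratic form, then $N_0(V)$ is the rank of the spectral projection of $H$ on $(-\infty,0]$. Thus it is the number of non-positive eigenvalues when the negative spectrum is discrete.

The following conditions will be used.

(a) The operator $e^{-tH_0}$ has a symmetric kernel $p_0(t,x,y)\geq 0$, and $\int_Xp_0(t,x,y)\mu(dy)=1$.

(b) This kernel is the transition density of a Markov process $x(t)$ with right continuous trajectories.

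(c) For each pair of compacts $K_1,K_2$, there are $t_0,\varepsilon>0$ such that $p_0(t_0,x,y)\geq\varepsilon$ on $K_1\times K_2$.

\noindent They are implied by the conditions with the same labels in \cite{mv}.

The CLR estimate \cite{c}, \cite{L}, \cite{r} has the following heat kernel form (see \cite{L}, \cite{rs}, \cite{mv0}). If $\ker H_0=\{0\}$ and $\sigma>0$, then
\begin{equation}\label{clr}
N_0(V)\leq\frac{1}{c(\sigma)}\int_XV(x)\int_{\sigma/V(x)}^\infty p_0(t,x,x)\,dt\,\mu(dx),
\quad c(\sigma)=e^{-\sigma}\int_0^\infty\frac{ze^{-z}dz}{z+\sigma}.
\end{equation}
The integrand is understood to be zero where $V=0$. For a recurrent process, such as the Brownian motion in dimension one or two, the right-hand side is infinite.

Molchanov and Vainberg \cite{mv} overcame this obstacle by killing the process at a rate $q(x)\geq 0$, where $q$ is continuous and has a compact support $Q$. Let $H_1=H_0+q$, and let $p_1$ be the transition density of the killed process, i.e., the kernel of $e^{-tH_1}$. In brief, their main result is as follows.

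\begin{theorem}\label{t11}
Let (a)-(c) hold and $\int q\,d\mu>0$. Then the killed process is transient. If $\max q$ is less than a constant determined by $H_0$ and $Q$, then, for each $\sigma>0$,
$$
N_0(V)\leq 1+\frac{2}{c(2\sigma)}\int_XV(x)\int_{\sigma/V(x)}^\infty p_1(t,x,x)\,dt\,\mu(dx).
$$
\end{theorem}

\textbf{Remark.} The complete statement is \cite[Theorem 3.1]{mv}, and the smallness of $q$ is understood here as in that statement. It allows an arbitrary $q$, and it obtains the term $1$ from assumptions on the resolvent instead of (c). Theorem \ref{t31} below covers both versions.

The proof in \cite{mv} has three components. The transience is derived from a dichotomy for general Markov processes. The term $1$ comes from a perturbation analysis of the eigenvalue problem near zero. The inequality itself is reduced to (\ref{clr}) for the operator $H_1$, and (\ref{clr}) is quoted. The last component contains most of the work. Lieb's proof of (\ref{clr}), carried out for metric spaces in \cite[Section 2]{mv0}, uses the Birman-Schwinger principle, a trace formula involving the bridges of the process, the Jensen inequality and an approximation by exponential polynomials. Rozenblum and Solomyak \cite{rs} replaced the path integrals by the Trotter formula. Both proofs need a positive semigroup, or one dominated by a positive semigroup.

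Short proofs of CLR estimates which do not need positivity were given by Frank \cite{f}, who built on the work of Rumin \cite{ru1}, \cite{ru2}, and by Hundertmark, Kunstmann, Ried and Vugalter \cite{hkrv}. These estimates have a different form and different constants. The papers of Rumin and Frank are the closest to ours. From Rumin we take the splitting of functions at an energy level $E$, followed by integration in $E$. From Frank we take its application to a basis which is orthonormal with respect to the energy form, and the use of a weighted Cauchy-Schwarz inequality.

Our addition is to let the weight depend on $E$ and on the basis vector. The contribution of the high energies then becomes the derivative of the logarithm of an $N\times N$ determinant, and this leads exactly to the constant $c(\sigma)$. We have not found this argument in the literature. Lieb's method also gives a finer inequality containing an arbitrary convex function; that inequality is not needed or proved here.

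Section 2 contains the proof of (\ref{clr}). In section 3 we deduce the theorem of Molchanov and Vainberg. Their reduction of $H_0$ to $H_1$ is retained, while the dichotomy and the perturbation analysis are replaced by direct inequalities.

\section{The CLR estimate for non-negative operators}

In this section, $A\geq 0$ is any self-adjoint operator in $L^2(X,\mu)$ such that $e^{-tA}$ has a measurable kernel $p(t,x,y)$. As usual, the diagonal is defined by the semigroup identity
$$
p(t,x,x)=\int_X|p(t/2,x,y)|^2\mu(dy)\in[0,\infty].
$$

\begin{theorem}\label{t21}
Let $W\geq 0$ be measurable, and let $L\subset D(A^{1/2})$ be a subspace of dimension $N<\infty$ such that
$$
0<\|A^{1/2}u\|^2\leq\int_XW|u|^2d\mu,\quad u\in L\setminus\{0\}.
$$
Then, for each $\sigma>0$,
$$
c(\sigma)N\leq J(W):=\int_XW(x)\int_{\sigma/W(x)}^\infty p(t,x,x)\,dt\,\mu(dx).
$$
\end{theorem}

Let $\Pi$ be the spectral measure of $A$. For a measurable set $Y\subset X$ with the indicator $I_Y$, take an orthonormal basis $\{\varphi_n\}$ in $L^2(Y)\subset L^2(X)$ and put
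$$
\nu_Y(\cdot)=\sum_n\|\Pi(\cdot)\varphi_n\|^2=\|\Pi(\cdot)I_Y\|_{HS}^2,
$$
where $HS$ denotes the Hilbert-Schmidt norm. This measure on $[0,\infty)$ is additive in $Y$. It is a countable sum of finite measures, so the Tonelli theorem applies to it. Its Laplace transform is
\begin{equation}\label{lap}
\int e^{-t\lambda}\nu_Y(d\lambda)=\|I_Ye^{-tA/2}\|_{HS}^2=\int_Yp(t,x,x)\mu(dx).
\end{equation}
We put $1/\lambda=\infty$ at $\lambda=0$.

Choose a basis $u_1,\dots,u_N$ in $L$ with $(A^{1/2}u_j,A^{1/2}u_k)=\delta_{jk}$, and let $\rho=\sum_j|u_j|^2$. For $0<\theta<1$ and $E\geq 0$, define
$$
M(E)=\big[(\min(A,E)u_j,u_k)\big]_{j,k=1}^N,\qquad \Phi(E)=-\ln\det(I-\theta M(E)).
$$
The matrix $M(E)$ is Lipschitz in $E$, is positive definite for $E>0$, and increases from $M(0)=0$ to $M(\infty)=I$. Hence $\Phi$ is Lipschitz and non-decreasing, and
\begin{equation}\label{total}
\int_0^\infty\Phi'(E)dE=N\ln\frac{1}{1-\theta}.
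\end{equation}
Here and below the prime denotes the right derivative.

\begin{lemma}\label{l22}
For each $E>0$ and each measurable $Y$,
\begin{equation}\label{key}
\theta\int_Y\rho\,d\mu\leq\int_{[0,E]}\frac{\nu_Y(d\lambda)}{\lambda}+\Phi'(E).
\end{equation}
\end{lemma}

\textbf{Proof.} Fix $E$. We may assume that the integral on the right is finite. A unitary transformation of the system $\{u_j\}$ changes neither $\rho$ nor $\Phi$, so we may also assume that $M(E)$ is diagonal, with entries $s_j\in(0,1]$. Put $u_j^-=\Pi[0,E]u_j$ and $u_j^+=u_j-u_j^-$. By the Cauchy-Schwarz inequality,
$$
|u_j|^2\leq\frac{|u_j^-|^2}{\theta s_j}+\frac{|u_j^+|^2}{1-\theta s_j}.
$$
Therefore,
\begin{equation}\label{split}
\theta\int_Y\rho\,d\mu\leq\sum_j\frac{\|I_Yu_j^-\|^2}{s_j}+\sum_j\frac{\theta\|u_j^+\|^2}{1-\theta s_j}.
\end{equation}

The right derivative of $\min(\lambda,E)$ in $E$ is the indicator of $\lambda>E$. Thus $M'(E)=[(u_j^+,u_k^+)]$, and the second sum in (\ref{split}) equals
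$$
\theta\,\mathrm{Tr}\big[(I-\theta M(E))^{-1}M'(E)\big]=\Phi'(E).
$$

Consider the first sum. Since the integral in (\ref{key}) is finite, we have $\Pi\{0\}\varphi_n=0$, and the vectors $\psi_n=A^{-1/2}\Pi(0,E]\varphi_n$ are well defined. The vectors $e_j=s_j^{-1/2}\min(A,E)^{1/2}u_j$ are orthonormal, and $(e_j,\psi_n)=s_j^{-1/2}(u_j^-,\varphi_n)$. The Bessel inequality gives
$$
\sum_j\frac{\|I_Yu_j^-\|^2}{s_j}=\sum_n\sum_j|(e_j,\psi_n)|^2\leq\sum_n\|\psi_n\|^2=\int_{[0,E]}\frac{\nu_Y(d\lambda)}{\lambda}.
$$
\qed

\textbf{Proof of Theorem \ref{t21}.} The assumption on $L$ implies that $\int W\rho\,d\mu\geq N$. Hence it is enough to show that
\begin{equation}\label{lin}
e^{-\sigma}\int_XW\rho\,d\mu\leq J(W)+\big(e^{-\sigma}-c(\sigma)\big)N.
\end{equation}
We will prove (\ref{lin}) for all $W\geq 0$. Since $J(W)$ increases with $W$, the monotone convergence theorem allows us to consider only finite sums $W=\sum_iw_iI_{Y_i}$ with $w_i>0$ and disjoint sets $Y_i$.

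Let $R>1$. We apply (\ref{key}) with $\theta=1-1/R$ and $Y=\{x:RW(x)>E\}$, and integrate over $E>0$. Due to (\ref{total}), this gives
\begin{equation}\label{rr}
(R-1)\int_XW\rho\,d\mu\leq\sum_i\int\frac{(Rw_i-\lambda)_+}{\lambda}\,\nu_{Y_i}(d\lambda)+N\ln R.
\end{equation}
Now we integrate (\ref{rr}) over $R>1$ with the weight $\sigma^2e^{-\sigma R}$. The three terms are handled by the relations
\begin{align*}
\sigma^2\int_1^\infty(R-1)e^{-\sigma R}dR&=e^{-\sigma},\\
\sigma^2\int_1^\infty\frac{(Rw-\lambda)_+}{\lambda}e^{-\sigma R}dR&\leq\frac{w}{\lambda}e^{-\sigma\lambda/w}=w\int_{\sigma/w}^\infty e^{-t\lambda}dt,\\
\sigma^2\int_1^\infty e^{-\sigma R}\ln R\,dR&=e^{-\sigma}\int_0^\infty\frac{\sigma e^{-z}dz}{z+\sigma}=e^{-\sigma}-c(\sigma).
\end{align*}
In the second line, the integration was extended to $R>0$. In the third line, we integrated by parts and put $z=\sigma(R-1)$. By the second line and (\ref{lap}), the contribution of the sum in (\ref{rr}) does not exceed $J(W)$. This proves (\ref{lin}).
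\qed

\textbf{Remark.} When $\int W\rho\,d\mu\geq N$, inequality (\ref{rr}) bounds $(R-1-\ln R)N$ from above. If the numbers $s_j$ in (\ref{split}) are replaced by $1$, as in the usual form of Rumin's argument, then the best choice of $\theta$ gives only $(\sqrt R-1)^2N$. The average of this smaller quantity is strictly less than $c(\sigma)N$ for every $\sigma>0$. This is the reason for using the matrix $M(E)$.

\section{The general theorem on annihilation}

The semigroup of the killed process is given by
\begin{equation}\label{kill}
P_t^1g(x)=\int_Xp_1(t,x,y)g(y)\mu(dy)=E_x\Big[e^{-\int_0^tq(x(s))ds}g(x(t))\Big].
\end{equation}
Put $\chi=I_Q$, and let $\widehat R_\lambda=\chi(-H_0-\lambda)^{-1}\chi$, $\lambda>0$, be the truncated resolvent. Denote by $Z$ the space of the functions in $\ker H_0$ which vanish on $Q$.

\begin{theorem}\label{t31}
Let conditions (a), (b) hold, and let $n_0=N_0(q)$.

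I. If (c) holds and $\int q\,d\mu>0$, then the killed process is transient. Moreover, for each compact $K$,
$$
\sup_{x\in X}\int_0^\infty\int_Kp_1(t,x,y)\mu(dy)\,dt<\infty.
$$

II. For each measurable $V\geq 0$ and each $\sigma>0$,
\begin{equation}\label{main}
N_0(V)\leq n_0+\frac{2}{c(2\sigma)}\int_XV(x)\int_{\sigma/V(x)}^\infty p_1(t,x,x)\,dt\,\mu(dx).
\end{equation}

III. Suppose that $\widehat R_\lambda=f(\lambda)T_0+T(\lambda)$ for small $\lambda>0$, where $f$ is a scalar function, $T_0$ is a symmetric operator of rank one, and $\|T(\lambda)\|\leq C$. If $C\max q<1$, then $n_0\leq 1+\dim Z$. The equality holds if, in addition, $|f(\lambda)|\to\infty$ as $\lambda\to+0$ and $\sqrt qT_0\sqrt q\neq 0$.

IV. Suppose that (c) holds and $\mu(Q)>0$. Then $Z=\{0\}$. If $\max q<\varepsilon\mu(Q)/t_0$, where $t_0,\varepsilon$ correspond to $K_1=K_2=Q$, then $n_0\leq 1$.
\end{theorem}

\textbf{Remark 1.} Statements I, II and IV imply Theorem \ref{t11}. Statements I-III correspond to \cite[Theorem 3.1]{mv}. The continuity of $p_0$ and the conditions on $f'(\lambda)$ and $T'(\lambda)$ which are imposed there are not needed.

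\textbf{Remark 2.} The conclusion of III is written in \cite{mv} as $n_0=1$. The proof there sets aside the case $\sqrt qT_0\sqrt q=0$, which is harmless for (\ref{main}), and tacitly assumes that $Z=\{0\}$. The latter condition cannot be omitted. For example, let $X$ consist of two points, let $Q$ be one of them, and let $H_0=0$. Then $\widehat R_\lambda=-\chi/\lambda$, but $n_0=2$. By IV, this cannot happen under the connectivity condition (c).

\textbf{Proof.} \textit{Statement I.} By (\ref{kill}), for each $x\in X$,
$$
\int_0^\infty P_t^1q(x)dt=E_x\int_0^\infty q(x(t))e^{-\int_0^tq(x(s))ds}dt\leq 1.
$$
Condition (c) for the pair $K,Q$ and (\ref{kill}) show that $P_{t_0}^1q\geq\delta I_K$, where $\delta=\varepsilon e^{-t_0\max q}\int q\,d\mu>0$. Hence
$$
\delta\int_0^\infty P_t^1I_K(x)dt\leq\int_0^\infty P_{t+t_0}^1q(x)dt\leq 1.
$$

\textit{Statement II.} We may assume that $n_0<\infty$. Let $L$ be a finite-dimensional subspace on which $h_0[u]\leq\int V|u|^2d\mu$. Let $L'$ consist of the elements of $L$ which are orthogonal to the spectral subspace of $H_0-q$ for $(-\infty,0]$. Then $\dim L\leq n_0+\dim L'$. For $u\in L'\setminus\{0\}$, we have $\int q|u|^2d\mu<h_0[u]$, and therefore
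$$
0<\|H_1^{1/2}u\|^2\leq 2h_0[u]\leq\int_X2V|u|^2d\mu.
$$
Theorem \ref{t21}, applied to $L'$ with $A=H_1$, $W=2V$ and with $2\sigma$ in place of $\sigma$, gives (\ref{main}).

\textit{Statement III.} The functions $u\in D(H_0^{1/2})$ with $T_0\chi u=0$ form a subspace $S$ of codimension at most one. For $u\in S$ and small $\lambda>0$, the Cauchy-Schwarz inequality gives
\begin{align*}
\|\chi u\|^4=|(u,\chi u)|^2&\leq\big(h_0[u]+\lambda\|u\|^2\big)\big((H_0+\lambda)^{-1}\chi u,\chi u\big)\\
&\leq\big(h_0[u]+\lambda\|u\|^2\big)\,C\|\chi u\|^2.
\end{align*}
Letting $\lambda\to+0$, we obtain
\begin{equation}\label{poin}
\|\chi u\|^2\leq Ch_0[u],\quad u\in S.
\end{equation}
If $u\in S$ and $h_0[u]\leq\int q|u|^2d\mu$, then $h_0[u]\leq(C\max q)\,h_0[u]$ by (\ref{poin}). Thus $h_0[u]=0$ and $\chi u=0$, i.e., $u\in Z$. This proves that $n_0\leq 1+\dim Z$.

Under the additional assumptions, $\|\sqrt q\widehat R_\lambda\sqrt q\|\to\infty$ as $\lambda\to+0$. This norm would not exceed one if $q\leq H_0$. Hence $H_0-q$ has negative spectrum. Since $Z\subset\ker(H_0-q)$, it follows that $n_0\geq 1+\dim Z$.

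\textit{Statement IV.} Let $K\supset Q$ be a compact, and let $t_0,\varepsilon$ correspond to the pair $K,K$. Note that $0<\mu(K)\leq 1/\varepsilon$ by (a). Denote by $u_K$ the mean value of $u$ over $K$. Using the standard inequality $H_0\geq(I-e^{-t_0H_0})/t_0$ and conditions (a), (c), we get
$$
h_0[u]\geq\frac{1}{2t_0}\int_X\int_Xp_0(t_0,x,y)|u(x)-u(y)|^2\mu(dx)\mu(dy)\geq\frac{\varepsilon\mu(K)}{t_0}\int_K|u-u_K|^2d\mu.
$$
Hence a function $u\in Z$ is a.e.\ constant on each such $K$. It vanishes on $Q$, and $X$ is $\sigma$-compact, so $u=0$. For $K=Q$, the same inequality gives (\ref{poin}) with $S=\{u:u_Q=0\}$ and $C=t_0/(\varepsilon\mu(Q))$. As above, (\ref{poin}) implies that $n_0\leq 1+\dim Z=1$.
\qed

\textbf{Example. The two-dimensional Schr\"{o}dinger operator.} Let $H_0=-\Delta$ in $L^2(R^2)$, and let $Q$ be the unit disk. One can take $t_0=1/2$ and $\varepsilon=e^{-2}/(2\pi)$. Thus Theorem \ref{t11} applies whenever $\max q<e^{-2}$.

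\end{document}
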